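\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of the local estimates for first passage times of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doney and Rivero found the local asymptotics of the first passage time of a
stochastically compact subordinator, for passage by a jump and for passage by
creeping. We derive their three estimates, in all four of their regimes, from
one inversion integral and dominated convergence. Strong non-latticeness and
the upper bound on the length of the time interval turn out to be unnecessary.
One clause of the original statement is false: for singular laws, the creeping
estimate need not be uniform as the length of the interval tends to zero. We
give a counterexample and prove a corrected form of that clause.
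\end{abstract}

\section{Introduction and main results}

Consider a subordinator $X$ with drift $b\geq0$ and L\'evy measure $\Pi\neq0$.
Thus $\mathbb{E}(e^{-\lambda X_t})=e^{-t\psi(\lambda)}$ for $\Re\lambda\geq0$, where
\[
\psi(\lambda)=b\lambda+\psi_*(\lambda),\qquad
\psi_*(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda y})\Pi(dy).
\]
Put $\overline{\Pi}(y)=\Pi(y,\infty)$ and $T_x=\inf\{t>0:X_t>x\}$. The level $x$
is crossed either by a jump or by creeping, and the quantities to be estimated are
\begin{align*}
h_x^J(t,\Delta)&=\mathbb{P}(T_x\in(t,t+\Delta],\,X_{T_x}>x),\\
h_x^C(t,\Delta)&=\mathbb{P}(T_x\in(t,t+\Delta],\,X_{T_x}=x),\\
h_x^J(t)&=\int_{[0,x]}\mathbb{P}(X_t\in dy)\,\overline{\Pi}(x-y).
\end{align*}
The last one is the density of $T_x$ on the event $\{X_{T_x}>x\}$. Their
asymptotics form the main result, Theorem 2, of Doney and Rivero \cite{DR},
which refines the estimates of Jain and Pruitt \cite{JP} for
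$\mathbb{P}(X_t\leq x)$. Our purpose is to give a simpler proof. All references
to \cite{DR} are to the arXiv text; we have not compared it with the journal
version.

For $b<x/t<\mu:=\mathbb{E}(X_1)\leq\infty$, let $\rho>0$ solve
$\psi'(\rho)=x/t$. With $H(u)=\psi(u)-u\psi'(u)$ and
$\sigma^2(u)=\int y^2e^{-uy}\Pi(dy)$, set
\[
s=\sqrt t\,\sigma(\rho),\qquad N=\rho s,\qquad
\mathcal{E}=\frac{e^{-tH(\rho)}}{\sqrt{2\pi}\,s}.
\]
The case $\psi(\lambda)=\sqrt{2\lambda}$ shows what to expect. There
$\rho=t^2/(2x^2)$, the density of $X_t$ at $x$ is exactly $\mathcal{E}$, and
$h_x^J(t)$ is exactly $\mathcal{E}\psi(\rho)/\rho$. In general each of the three
quantities has a Laplace transform in $x$ of the form
$e^{-t\psi(\lambda)}m(\lambda)$, and we shall see that it is asymptotic to
$m(\rho)\mathcal{E}$. The large parameter is $N$.

To state the hypotheses, let
\[
K(r)=r^{-2}\int_{(0,r]}y^2\Pi(dy),\qquad Q(r)=K(r)+\overline{\Pi}(r),
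\]
\[
R_u(z)=\int(1-\cos zy)e^{-uy}\Pi(dy),\qquad
w(z)=\frac{1+|\psi_*(iz)|}{1+|z|},
\]
for $r>0$, $u\geq0$ and $z\in\mathbb{R}$. The stochastic compactness conditions
$SC_0$ and $SC_\infty$ say that $\limsup\overline{\Pi}(r)/K(r)<\infty$ as $r\to0$
and as $r\to\infty$, respectively. We also use hypothesis (H) of \cite{DR}, and
the stronger condition (AC):
\begin{itemize}
\item[(H)] $\int_{\mathbb{R}}e^{-t_0R_0(z)}w(z)\,dz<\infty$ for some $t_0>0$;
\item[(AC)] $\int_{\mathbb{R}}e^{-t_0R_0(z)}\,dz<\infty$ for some $t_0>0$.
\end{itemize}
If $\Pi$ is finite, then $K(0+)=0$ and $R_0$ is bounded. So each of $SC_0$ and (H)
forces $\Pi$ to be infinite. In that case $Q$ decreases strictly and continuously
from $\infty$ to $0$, and we define $c(t)$ and $\mathbf{b}(t)$ by
\[
tQ(c(t))=1,\qquad \mathbf{b}(t)=bt+t\int_{(0,c(t)]}y\,\Pi(dy).
\]
Two of the settings below require that
\begin{equation}\label{low}
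\frac{x-\mathbf{b}(t)}{c(t)}\to-\infty\qquad\text{or}\qquad\frac{x-bt}{c(t)}\to0 .
\end{equation}
In all four, $b<x/t<\mu$.
\begin{description}
\item[($SC_0$-I)] $SC_0$ holds, $t\to\infty$ and $x/t\to b$.
\item[($SC_0$-II)] $SC_0$ holds, $t\to0$, $x/t\to b$ and (\ref{low}) holds.
\item[($SC_\infty$)] $SC_\infty$ and (H) hold, $t\to\infty$, $x/t\to\mu$ and
(\ref{low}) holds.
\item[($G$)] (H) holds, $t\to\infty$ and $b<\liminf x/t\leq\limsup x/t<\mu$.
\end{description}
These contain the settings of \cite{DR}, where a centering condition selects one
of the alternatives in (\ref{low}), and where ($G$) also asks that $X$ be strongly
non-lattice, that is, $\liminf_{z\to\infty}R_0(z)>0$.

We take limits along an arbitrary sequence of triples $(t,x,\Delta)$, with
$\Delta>0$ and with $(t,x)$ obeying the setting in question. This gives uniformity
in $\Delta$, and in $x$ over any range on which the conditions of the setting hold
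uniformly.

The first result is Theorem 1 of \cite{DR}. We do not need it for the passage
time, but it comes from the same calculation. Here $\phi$ is the standard normal
density.

\begin{theorem}\label{T1}
Under $SC_0$, each $X_t$, $t>0$, has a density $f_t\in C^\infty(\mathbb{R})$. In
the settings ($SC_0$-I) and ($SC_0$-II), uniformly in $x$ and $y$,
\[
sf_t(y)=\big(\phi((y-x)/s)+o(1)\big)e^{-tH(\rho)}e^{\rho(y-x)}.
\]
\end{theorem}

\begin{theorem}\label{T2}
In each of the four settings,
\begin{align}
h_x^J(t)&=\frac{\psi_*(\rho)}{\rho}\,\mathcal{E}\,(1+o(1)),\label{e1}\\
h_x^J(t,\Delta)&=\frac{\psi_*(\rho)}{\rho}\,
\frac{1-e^{-\Delta\psi(\rho)}}{\psi(\rho)}\,\mathcal{E}\,(1+o(1)),\label{e2}\\
h_x^C(t,\Delta)&=b\,\frac{1-e^{-\Delta\psi(\rho)}}{\psi(\rho)}\,
\mathcal{E}\,(1+o(1)),\label{e3}
\end{align}
uniformly in $x$ and in $\Delta\in(0,\infty)$, with one exception. In the settings
($SC_\infty$) and ($G$), if $b>0$ and (AC) fails, the term $o(1)$ in (\ref{e3}) is
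to be replaced by $o(1)/(1\wedge\Delta)$. In particular (\ref{e3}) is always
uniform in $\Delta\geq\delta$, for any fixed $\delta>0$.
\end{theorem}

In \cite{DR} the three estimates are asserted uniformly in $0<\Delta\leq\Delta_0$,
with no exception. The next result shows that this cannot be proved, because it
is false.

\begin{proposition}\label{P}
Let $b=1$ and $\Pi=\sum_{n\geq1}\delta_{2^{-n}}$, so that $\mu=2$. Then $X$ is
strongly non-lattice and satisfies $SC_\infty$ and (H). For all $t\geq2$,
$\Delta_0>0$ and $0<x_1<x_2$,
\begin{equation}\label{zero}
\inf\big\{h_x^C(t,\Delta)/\Delta:\ x_1\leq x\leq x_2,\ 0<\Delta\leq\Delta_0\big\}=0 .
\end{equation}
Consequently (\ref{e3}) is not uniform in $x$ and $0<\Delta\leq\Delta_0$, either
in ($G$) or in ($SC_\infty$).
\end{proposition}

The proof in \cite{DR} has two branches. Under $SC_0$ it cuts the exponentially
tilted $X_t$ into $[x\rho]$ summands, applies a local Berry--Esseen bound, and then
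estimates three convolutions from above and below. In the other settings it
combines Esseen's inequality with Fourier inversion, treating the three quantities
in turn. It also relies on the Jain--Pruitt theorem, on the Maller--Mason theory
of the Feller class, on Tauberian and Potter bounds, and on the creeping theorems
of Kesten and of Griffin and Maller. Of these tools we keep only Fourier inversion.
The one probabilistic input to Theorem \ref{T2} is the compensation formula. The
creeping probability is found by subtraction, the fact that $N\to\infty$ is read
off from the equation $x=t\psi'(\rho)$, and one inequality handles all the
factors $m$.

Inverting along $\Re\lambda=\rho$ is the classical saddle point method, which is
already used in Section 4 of \cite{DR}. The closest later work is that of
Grzywny, Le\.zaj and Trojan \cite[Lemma 3.1 and Theorem 3.3]{GLT}, who apply it to
$f_t$ under a lower scaling condition on $-\psi''$. The majorant in Lemma
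\ref{scale}(d) below is of the same form as theirs, and our proof of Theorem
\ref{T1} is essentially their method. Ascione, Savov and Toaldo \cite{AST} apply
the saddle point method to $h_x^J(t)$ under different hypotheses, and also obtain
derivatives and rates of convergence. Both papers concern situations in which
$X_t$ has a density, whereas (H) allows singular laws. We reach that generality
through two short arguments, in Lemmas \ref{inv} and \ref{tail}. The first uses a
standard Cauchy--Schwarz bound for concentration functions. The second uses the
subadditivity of $\sqrt{R_u}$, a device familiar from Hal\'asz's work \cite{Ha} on
concentration functions. Singular laws of the kind used in Proposition \ref{P} go
back to Hartman and Wintner \cite{HW}.

\section{Preliminaries}

Note that $R_u(z)=\Re\psi_*(u+iz)-\psi_*(u)$, so that
$|e^{-t\psi(u+iz)}|=e^{-t\psi(u)-tR_u(z)}$. In the closed right half-plane,
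\[
|\psi_*(\lambda)-\psi_*(\lambda')|\leq\int\big(2\wedge|\lambda-\lambda'|y\big)\Pi(dy).
\]
Hence $w$ is bounded. Also, for each finite $A$ there is a constant $C$ such that,
whenever $0\leq u\leq A$ and $|z-z'|\leq A$,
\begin{equation}\label{osc}
R_u(z)\geq R_0(z')-C,\qquad \frac{1+|\psi_*(u+iz)|}{1+|z|}\leq Cw(z').
\end{equation}

The measures $\overline{\Pi}(y)dy$ and $\int_0^\Delta\mathbb{P}(X_u\in dy)du$ have
Laplace transforms
\[
\ell(\lambda)=\frac{\psi_*(\lambda)}{\lambda},\qquad
V(\lambda)=\int_0^\Delta e^{-u\psi(\lambda)}du
=\frac{1-e^{-\Delta\psi(\lambda)}}{\psi(\lambda)}.
\]
Since $\psi(\lambda)/\lambda=b+\ell(\lambda)$,
\begin{equation}\label{sub}
bV(\lambda)=\frac{1-e^{-\Delta\psi(\lambda)}}{\lambda}-\ell(\lambda)V(\lambda).
\end{equation}
From now on $\lambda=\rho+iz$, and
\[
\mathcal{I}_t[m](y)=\frac1{2\pi}\int_{\mathbb{R}}e^{\lambda y-t\psi(\lambda)}m(\lambda)\,dz .
\]
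In the first lemma $\rho$ may be any fixed positive number.

\begin{lemma}\label{inv}
Assume (H). For all $t\geq2t_0$, $x>0$ and $\Delta>0$,
\[
h_x^J(t)=\mathcal{I}_t[\ell](x),\qquad
h_x^J(t,\Delta)=\mathcal{I}_t[\ell V](x),\qquad
h_x^C(t,\Delta)=\mathcal{I}_t[bV](x).
\]
\end{lemma}

\begin{proof}
Let $F_t(x)=\mathbb{P}(X_t\leq x)$. By Fubini's theorem,
\begin{equation}\label{hF}
h_x^J(t)=\int\big(F_t(x)-F_t(x-a)\big)\Pi(da),\qquad x\in\mathbb{R}.
\end{equation}
As functions of $x$, $F_t(x)$ and $h_x^J(t)$ have Laplace transforms
$e^{-t\psi(\lambda)}/\lambda$ and $e^{-t\psi(\lambda)}\ell(\lambda)$. For
$t\geq t_0$ these are integrable in $z$, by (H) and (\ref{osc}). So the two
functions agree almost everywhere with the continuous functions
$\mathcal{I}_t[1/\lambda]$ and $\mathcal{I}_t[\ell]$. Being monotone, $F_t$ equals
$\mathcal{I}_t[1/\lambda]$ everywhere, and in particular is continuous. Fatou's
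lemma in (\ref{hF}) now gives $h_x^J(t)\leq\mathcal{I}_t[\ell](x)$ for every $x$.
Thus $h_x^J(t)$ is locally bounded in $x\in\mathbb{R}$ when $t\geq t_0$.

To get equality we show that $h_x^J(t)$ is continuous in $x$ when $t\geq2t_0$. Fix
$L>0$, let $\nu$ be the restriction to $[0,L]$ of the law of $X_{t/2}$, and for
$a>0$ put $p_j=\nu([ja,(j+1)a))$. For $x\leq L$,
\begin{align*}
F_t(x)-F_t(x-a)&\leq\sum_{x/a-3<j+n\leq x/a}p_jp_n\leq3\sum_jp_j^2\\
&\leq6\int\big(F_{t/2}(y)-F_{t/2}(y-a)\big)\nu(dy).
\end{align*}
The second step is Cauchy--Schwarz, and the third holds because two points of the
same interval are less than $a$ apart. The last bound does not involve $x$, and
its integral against $\Pi(da)$ is $6\int h_y^J(t/2)\nu(dy)<\infty$. Dominated
convergence in (\ref{hF}) gives the continuity, and hence the first formula.

The process jumps over $x$ at time $u$ exactly when $X_{u-}\leq x<X_u$. The
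compensation formula \cite[Section O.5]{B}, which says that
$\mathbb{E}\sum_ug(u,X_{u-},X_u-X_{u-})=\iint\mathbb{E}\,g(u,X_u,a)\,\Pi(da)du$
for Borel $g\geq0$, the sum being over jump times, therefore gives
\begin{equation}\label{comp}
h_x^J(t,\Delta)=\int_t^{t+\Delta}h_x^J(u)\,du .
\end{equation}
The second formula follows by Fubini's theorem. Finally,
$\{X_t<x\}\subset\{T_x>t\}\subset\{X_t\leq x\}$ and $F_t$ is continuous, so
$\mathbb{P}(T_x>t)=F_t(x)$. Hence
\begin{equation}\label{creep}
h_x^C(t,\Delta)=F_t(x)-F_{t+\Delta}(x)-h_x^J(t,\Delta),
\end{equation}
which equals $\mathcal{I}_t[bV](x)$ by (\ref{sub}).
\end{proof}

We next put the four settings into a common form. For $z>0$ write
\[
k(z)=K(1/z),\qquad q(z)=Q(1/z)=\int(1\wedge z^2y^2)\Pi(dy).
\]
Let $\Gamma=[1,\infty)$ in the $SC_0$ settings, where $\rho\to\infty$, and
$\Gamma=(0,1]$ in ($SC_\infty$), where $\rho\to0$. In ($G$) let $\Gamma$ be a
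compact subinterval of $(0,\infty)$ that eventually contains $\rho$. In every case
we may assume $\rho\in\Gamma$, and we put $A=\sup\Gamma\leq\infty$. Since $\Pi$ is
infinite, $k/q$ is bounded away from zero on compact subsets of $(0,\infty)$. So
in every setting there is $\kappa\in(0,1]$ with
\begin{equation}\label{kappa}
k\geq\kappa q\quad\text{on }\Gamma .
\end{equation}
This is all we shall use of stochastic compactness.

\begin{lemma}\label{scale}
In each of the four settings:
\begin{itemize}
\item[(a)] $z^{-2\kappa}q(z)$ is non-decreasing on $\Gamma$;
\item[(b)] $\kappa e^{-1}tq(\rho)\leq N^2\leq tq(\rho)$;
\item[(c)] $N\to\infty$;
\item[(d)] $tR_\rho(\theta/s)\geq\frac{\kappa}{9}(\theta^2\wedge|\theta|^{2\kappa})$
for $|\theta|\leq As$, as soon as $N\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Fubini's theorem $q(z)=2\int_0^zk(u)\,du/u$. So (\ref{kappa}) gives
$(\log q)'(z)\geq2\kappa/z$ almost everywhere on $\Gamma$.

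(b) We have $N^2=t\int(\rho y)^2e^{-\rho y}\Pi(dy)$. Use (\ref{kappa}) and
$e^{-1}v^21_{\{v\leq1\}}\leq v^2e^{-v}\leq1\wedge v^2$.

(c) By (b) we need $tq(\rho)\to\infty$. This is clear in ($SC_0$-I) and ($G$),
where $t\to\infty$ and $q(\rho)\geq q(\min\Gamma)>0$. In the other two settings
write $c=c(t)$. Then $tq(1/c)=1$ and eventually $1/c\in\Gamma$, so
$\kappa\leq tk(1/c)\leq1$. From $x=bt+t\int ye^{-\rho y}\Pi(dy)$ we get
\begin{align*}
\frac{\mathbf{b}(t)-x}{c}&\leq\frac tc\int_{(0,c]}y(1-e^{-\rho y})\Pi(dy)
\leq\rho c\,tk(1/c)\leq\rho c,\\
\frac{x-bt}{c}&\geq\frac tc\int_{(0,c]}ye^{-\rho y}\Pi(dy)
\geq e^{-\rho c}\,tk(1/c)\geq\kappa e^{-\rho c}.
\end{align*}
Either alternative in (\ref{low}) thus forces $\rho c\to\infty$. By (a),
$tq(\rho)=q(\rho)/q(1/c)\geq(\rho c)^{2\kappa}\to\infty$.

(d) Let $z=|\theta|/s$ and $v=z\vee\rho\in\Gamma$. For $y\leq1/v$ we have
$(1-\cos zy)e^{-\rho y}\geq z^2y^2/9$. Hence, by (\ref{kappa}), (a) and (b),
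\[
tR_\rho(z)\geq\frac19\Big(\frac zv\Big)^2tk(v)
\geq\frac\kappa9\Big(\frac zv\Big)^2\Big(\frac v\rho\Big)^{2\kappa}N^2 .
\]
As $z/\rho=|\theta|/N$, the right side is $\kappa\theta^2/9$ if $z\leq\rho$, and
$\kappa N^{2-2\kappa}|\theta|^{2\kappa}/9$ otherwise.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2} in the $SC_0$ cases}

\subsection{The Gaussian limit}

This subsection applies to all four settings. Let $m$ be one of $1$, $\ell$, $V$
and $\ell V$, and put
\[
\Phi_m(\theta)=\exp\Big\{\frac{i\theta x}{s}
-t\big(\psi(\rho+i\theta/s)-\psi(\rho)\big)\Big\}\,
\frac{m(\rho+i\theta/s)}{m(\rho)} .
\]
Since $\rho x-t\psi(\rho)=-tH(\rho)$, the substitution $z=\theta/s$ gives
\begin{equation}\label{rep}
\mathcal{I}_t[m](y)=m(\rho)\,\mathcal{E}\,e^{\rho(y-x)}\,
\frac1{\sqrt{2\pi}}\int_{\mathbb{R}}e^{i\theta(y-x)/s}\Phi_m(\theta)\,d\theta ,
\end{equation}
whenever the integral converges absolutely.

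\begin{lemma}\label{gauss}
In each of the four settings,
$\Phi_m(\theta)1_{\{|\theta|\leq As\}}\to e^{-\theta^2/2}$ in $L^1(\mathbb{R})$.
\end{lemma}

\begin{proof}
Each $m$ is the Laplace transform of a positive measure $M$ on $[0,\infty)$, so
$|m(\lambda)|\leq m(\rho)$ and $|\Phi_m(\theta)|\leq e^{-tR_\rho(\theta/s)}$.
Lemma \ref{scale}(d) therefore supplies an integrable majorant. As
$As\geq N\to\infty$, it suffices to show that
$\Phi_m(\theta)\to e^{-\theta^2/2}$ for each fixed $\theta$.

Because $x=t\psi'(\rho)$, the exponent in $\Phi_m(\theta)$ equals
\[
t\int\big(e^{-i\theta y/s}-1+i\theta y/s\big)e^{-\rho y}\Pi(dy).
\]
By Taylor's formula, the bound $v^3e^{-v}\leq2(1\wedge v^2)$ and Lemma
\ref{scale}(b), this differs from $-\theta^2/2$ by at most
\[
\frac{|\theta|^3}{6N^3}\,t\int(\rho y)^3e^{-\rho y}\Pi(dy)
\leq\frac{|\theta|^3\,tq(\rho)}{3N^3}\leq\frac{|\theta|^3}{\kappa N}\to0 .
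\]
Next, $\ell(\rho/2)\leq2\ell(\rho)$ because $\psi_*$ increases, and
$V(\rho/2)\leq\int_0^\Delta e^{-u\psi(\rho)/2}du\leq2V(\rho)$ because $\psi$ is
concave. So $m(\rho/2)\leq4m(\rho)$ for each $m$ and every $\Delta$. Using
$\rho y\leq e^{\rho y/2}$, we conclude that
\[
\Big|\frac{m(\rho+i\theta/s)}{m(\rho)}-1\Big|
\leq\frac{|\theta|}{s\,m(\rho)}\int ye^{-\rho y}M(dy)
\leq\frac{|\theta|}{N}\,\frac{m(\rho/2)}{m(\rho)}\leq\frac{4|\theta|}{N}\to0.
\qedhere
\]
\end{proof}

\subsection{Conclusion under $SC_0$}

Under $SC_0$ alone, (\ref{kappa}) holds on $[1,\infty)$, and hence so does Lemma
\ref{scale}(a). Therefore
\[
R_0(z)\geq k(|z|)/3\geq\kappa q(1)|z|^{2\kappa}/3,\qquad|z|\geq1 .
\]
Thus $|z|^ne^{-tR_0(z)}$ is integrable for all $n\geq0$ and $t>0$. It follows that
$X_t$ has a $C^\infty$ density and, in view of (\ref{osc}), that
$f_t=\mathcal{I}_t[1]$. It also follows that (H) holds with every $t_0>0$, so that
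Lemma \ref{inv} applies for all $t>0$.

In the $SC_0$ settings $A=\infty$, and Lemma \ref{gauss} says that
$\Phi_m\to e^{-\theta^2/2}$ in $L^1(\mathbb{R})$. Taking $m=1$ in (\ref{rep})
proves Theorem \ref{T1}. Taking $y=x$ and $m=\ell$, $\ell V$, $V$ proves
(\ref{e1}), (\ref{e2}) and (\ref{e3}). \qed

\section{Proof of Theorem \ref{T2} in the remaining cases}

In ($SC_\infty$) and ($G$) we have $t\to\infty$ and $\rho\leq A<\infty$, and we
must control the frequencies $|z|>A$. We have not assumed that $R_\rho$ stays away
from zero there. Instead we compare each interval of frequencies with $[-A,A]$.

\begin{lemma}\label{tail}
In the settings ($SC_\infty$) and ($G$),
\[
s\int_{|z|>A}e^{-tR_\rho(z)}w(z)\,dz\to0 .
\]
If (AC) holds, the same is true with $1$ in place of $w$.
\end{lemma}

\begin{proof}
The integrand is even. For $j\geq1$ let $z_j$ minimise $R_\rho$ on
$D_j=[jA,(j+1)A]$. Since $1-\cos(u-v)\leq2(1-\cos u)+2(1-\cos v)$, we have
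$R_\rho(z-z_j)\leq4R_\rho(z)$ for $z\in D_j$. Also $R_\rho\geq R_A$. Hence
$R_\rho(z)\geq\frac18R_\rho(z-z_j)+\frac12R_A(z)$ on $D_j$, and
\[
s\int_A^\infty e^{-tR_\rho}w\,dz\leq
\Big(s\int_{-A}^Ae^{-tR_\rho/8}dz\Big)\sum_{j\geq1}\max_{D_j}\big(e^{-tR_A/2}w\big).
\]
The first factor is bounded, by Lemma \ref{scale}(d). The series does not involve
$\rho$. At $t=2t_0$ it converges, because by (\ref{osc}) its $j$th term is at most
a fixed multiple of $\int_{D_j}e^{-t_0R_0}w\,dz$. Moreover $R_A$ is continuous, and
$R_A(z)>0$ for $z>0$ because $\Pi$ charges $(0,2\pi/z)$. So each term decreases to
$0$ as $t\to\infty$, and the sum tends to $0$ by dominated convergence. Under (AC)
the same argument applies with $1$ in place of $w$.
\end{proof}

By Lemmas \ref{inv} and \ref{gauss} and formula (\ref{rep}), the relative errors in
(\ref{e1}), (\ref{e2}) and (\ref{e3}) are at most $o(1)$ plus
\begin{equation}\label{rest}
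\int_{|\theta|>As}|\Phi_m(\theta)|\,d\theta
=s\int_{|z|>A}e^{-tR_\rho(z)}\frac{|m(\lambda)|}{m(\rho)}\,dz,
\end{equation}
with $m=\ell$, $\ell V$ and $V$ respectively. Below, $C$ denotes constants that do
not depend on $t$, $x$, $\Delta$ or $z$. For $|z|>A$, (\ref{osc}) gives
$|\lambda|^{-1}+|\ell(\lambda)|\leq Cw(z)$. Also $\ell(\rho)\geq\ell(A)>0$ and
$|V(\lambda)|\leq V(\rho)$. So $|m(\lambda)|/m(\rho)\leq Cw(z)$ for $m=\ell$ and
$m=\ell V$, and Lemma \ref{tail} proves (\ref{e1}) and (\ref{e2}).

It remains to prove (\ref{e3}). If $b=0$, both sides vanish, by Lemma \ref{inv}. If
(AC) holds, use $|V(\lambda)|\leq V(\rho)$ and the second part of Lemma
\ref{tail}. In the exceptional case $b>0$, so (\ref{sub}) and the bound
$V(\rho)\geq(1\wedge\Delta)e^{-\psi(A)}$ give
\[
\frac{|V(\lambda)|}{V(\rho)}\leq\frac{2}{b|\lambda|V(\rho)}+\frac{|\ell(\lambda)|}{b}
\leq\frac{Cw(z)}{1\wedge\Delta},\qquad|z|>A .
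\]
Thus (\ref{rest}) is $o(1)/(1\wedge\Delta)$, as claimed. \qed

\medskip
The division by $V(\rho)$ in the last display is also the point at which the
argument of \cite{DR} loses its uniformity as $\Delta\to0$.

\section{Proof of Proposition \ref{P}}

Condition $SC_\infty$ holds because the jumps are bounded. We have
$R_0(z)=\sum_{n\geq1}(1-\cos(2^{-n}z))$. For $z\geq\pi$ some $2^{-n}z$ lies in
$[\pi/2,\pi]$, so $R_0(z)\geq1$ and $X$ is strongly non-lattice.

To check (H), fix an integer $r\geq1$ and choose $z$ uniformly in $[0,2^{r+1}\pi)$.
Then $z/(2\pi)=\sum_{-\infty<j<r}d_j2^j$ with independent fair binary digits $d_j$.
If $d_{n-1}\neq d_{n-2}$, then $\cos(2^{-n}z)\leq0$. For $1\leq n\leq r$ these
events are independent and have probability $1/2$. So the mean of $e^{-R_0(z)}$ is
at most $\gamma^r$, where $\gamma=(1+e^{-1})/2<1$. On the same interval
$|\psi_*(iz)|\leq\sum_n(2\wedge2^{-n}z)\leq2r+2\pi$. Hence
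\[
\int_{2^r\pi}^{2^{r+1}\pi}e^{-R_0(z)}w(z)\,dz=O(r\gamma^r),
\]
and (H) holds with $t_0=1$.

Next we show that the law of $X_t$ is singular. Write
$X_t-t=\sum_{n\geq1}2^{-n}P_n$ with independent Poisson variables $P_n$ of mean
$t$. Then
\[
\exp\{2\pi i\,2^r(X_t-t)\}=\exp\Big\{2\pi i\sum_{n\geq1}2^{-n}P_{r+n}\Big\},
\qquad r\geq0,
\]
is a stationary ergodic sequence. By Birkhoff's theorem its averages converge
almost surely to $e^{-t\psi_*(-2\pi i)}\neq0$. By the same theorem for the doubling
map, the averages of $\exp\{2\pi i\,2^r(y-t)\}$ tend to $0$ for Lebesgue-almost
every $y$. This proves singularity. In particular there is a compact set
$B\subset[x_1,x_2]$ of positive Lebesgue measure with $\mathbb{P}(X_t\in B)=0$.

Let $t\geq2$. By (\ref{comp}), (\ref{creep}) and (\ref{sub}), the function
$x\mapsto h_x^C(t,\Delta)$ has Laplace transform $e^{-t\psi}V$. It is therefore a
density of the measure $\int_t^{t+\Delta}\mathbb{P}(X_u\in dx)\,du$. Since $B$ is
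closed and $X$ is right-continuous,
\[
\int_B\frac{h_x^C(t,\Delta)}{\Delta}\,dx
=\frac1\Delta\int_t^{t+\Delta}\mathbb{P}(X_u\in B)\,du\to0
\qquad\text{as }\Delta\downarrow0 .
\]
This proves (\ref{zero}).

On the other hand, for fixed $t$ and $[x_1,x_2]\subset(t,2t)$, the quantity
$V(\rho)\mathcal{E}/\Delta\geq e^{-\Delta_0\psi(\rho)}\mathcal{E}$ is bounded away
from zero for $x\in[x_1,x_2]$ and $0<\Delta\leq\Delta_0$. So the ratio of
$h_x^C(t,\Delta)$ to the main term in (\ref{e3}) has infimum $0$ over this range,
however large $t$ is. For ($G$) take $[x_1,x_2]=[5t/4,7t/4]$. For ($SC_\infty$),
where $\mathbf{b}(t)=2t$ and $c(t)=\sqrt{t/3}$ for large $t$, take
$[x_1,x_2]=[2t-2t^{2/3},2t-t^{2/3}]$. \qed

\end{document}
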